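\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Notation}[Theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\ch}{\mathbb{CH}}
\newcommand{\sss}{\mathbb S}
\newcommand{\mm}{\mathcal M}
\newcommand{\hh}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\proof}{\noindent\emph{Proof. }}
\newcommand{\cvd}{\hfill$\square$\bigskip}

\begin{document}

\title{Inverse mean curvature flow in complex hyperbolic space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract:} Pipoli proved that the inverse mean curvature flow of a star-shaped, mean convex, $\sss^1$-invariant hypersurface of $\ch^n$ exists for all times, that the rescaled metric tends to a conformal multiple of the standard sub-Riemannian metric of the sphere, and that the Webster curvature of this limit need not be constant. We give a short proof of this theorem. A change of the time variable turns the whole flow into a uniformly parabolic scalar equation on a bounded time interval. One bound on the time derivative of the solution then leads to long time existence, to the smoothness of the limit and to the examples.}

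\section{Introduction}

A family of closed hypersurfaces $\mm_t$ moves by inverse mean curvature flow if it has parametrizations $F(\cdot,t)$ with
\begin{equation}\label{imcf}
\frac{\partial F}{\partial t}=\frac1H\,\nu,
\end{equation}
where $\nu$ is the outer unit normal and $H>0$ is the mean curvature. Star-shaped solutions in Euclidean space become round after rescaling, by the work of Gerhardt \cite{Ge1} and Urbas \cite{Ur}. In real hyperbolic space they still exist forever \cite{Di,Ge3}, but Hung and Wang \cite{HW} showed that the limit is in general only conformal to a round metric. Neves \cite{Ne} had found the same behaviour in an asymptotically hyperbolic manifold. In the complex hyperbolic space $\ch^n$, $n\geq2$, Pipoli \cite{Pi1} discovered that the limit is sub-Riemannian. His result is the following; the terminology is recalled in Sections \ref{prel} and \ref{geom}.

\begin{Theorem}\label{main}
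Let $\mm_0\subset\ch^n$ be a smooth closed hypersurface which is star-shaped, $\sss^1$-invariant and mean convex, and let $\mm_t$ be the solution of \eqref{imcf} starting from it. Denote by $g_t$ and $\theta_t$ the metric and the contact form induced on $\mm_t$. Then:
\begin{itemize}
\item[(1)] every $\mm_t$ is star-shaped, $\sss^1$-invariant and mean convex;
\item[(2)] the solution exists for all $t\geq0$;
\item[(3)] for some smooth $\sss^1$-invariant function $f$ on $\sss^{2n-1}$ we have, as $t\to\infty$,
$$|\mm_t|^{-\frac1n}g_t\to e^{2f}\sigma_{sR},\qquad|\mm_t|^{-\frac1n}\theta_t\to e^{2f}\hat\theta,$$
where $\sigma_{sR}$ and $\hat\theta$ are the standard sub-Riemannian metric and contact form;
\item[(4)] for suitable $\mm_0$ the Webster scalar curvature of the limit is not constant.
\end{itemize}
\end{Theorem}

The proof in \cite{Pi1} bounds the second fundamental form through its evolution equation and applies Krylov's $C^{2,\alpha}$ estimate. It then establishes the decay of the derivatives of the radial function order by order. Part (4) comes from the evolution of a Brown--York type integral and from the Jerison--Lee classification \cite{JL2} of the contact forms of constant curvature. The extensions to quaternionic hyperbolic space \cite{Pi2} and to other speeds \cite{Pi3} are built along the same lines.

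The proof given here needs none of these steps. We write $\mm_t$ as the graph of a function $w$ on the round sphere. The time derivative of $w$ and its derivatives along rotations solve one and the same linear equation, and this gives the sharp first order estimates at once. Next we take $e^{-t/n}$, up to an affine change, as a new time $\tau$. The equation for $u=e^{t/2n}w$ is then uniformly parabolic up to the \emph{finite} value of $\tau$ that corresponds to $t=\infty$, and the maximum principle bounds $\partial u/\partial\tau$. Parts (2) and (3) become a single statement: $u$ is smooth on the closed time interval. For a large initial hypersurface this interval is short, so the limit is close to the initial shape, and (4) follows. The analytic results that we quote are textbook ones and are stated in Section \ref{classical}.

Several ingredients come from earlier work. The graph function $w$, its rescaling and the maximum principle for the rescaled speed are used in \cite{Di,Ge3,Pi1}. Comparing the speed with another solution of the linearized flow is a familiar device, see \cite{HI}. Wang and Yau \cite{WY} used an exponential change of time of the same kind for the quasi-spherical equation. Proposition \ref{speed} is an instance of Bernstein's method. The idea of proving first that the speed is H\"older continuous, and then applying elliptic theory at each fixed time, appears for example in \cite{An}. The initial data for part (4) are large radial graphs as in \cite{Ne,HW,Pi1}, and Neves observed in his setting that their limit is close to the initial shape.

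Section \ref{prel} contains the background, and Section \ref{geom} reduces the flow to a scalar equation. The first order estimates are proved in Section \ref{first}, and the new time is introduced in Section \ref{time}. Parts (1) and (2) of Theorem \ref{main} are completed in Section \ref{higher}, part (3) in Section \ref{conv} and part (4) in Section \ref{curv}.

\section{Preliminaries}\label{prel}

\subsection{Metrics on the sphere}

Let $\sigma$ be the round metric of the unit sphere $\sss^{2n-1}\subset\mathbb C^n$. Gradients, norms, the Laplacian $\Delta$ and the covariant derivatives $\phi_i,\phi_{ij}$ of a function $\phi$ always refer to $\sigma$. The Hopf field $\xi(z)=iz$ generates the action of $\sss^1$. We set
$$\hat\theta=\sigma(\xi,\cdot),\qquad\hh=\ker\hat\theta,\qquad\sigma_{sR}=\sigma|_{\hh\times\hh}.$$
A family of Riemannian metrics \emph{converges to} $e^{2f}\sigma_{sR}$ if the restrictions to $\hh$ converge smoothly to it, while the length of each vector outside $\hh$ tends to infinity.

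Let $X_1,\dots,X_N$ be the Killing fields $x_a\partial_b-x_b\partial_a$, $1\leq a<b\leq2n$. Lagrange's identity and the formula $(X_k\phi)_i=\phi_{ij}X_k^j+\phi_j\nabla_iX_k^j$ give
\begin{equation}\label{killing}
\sum_k(X_k\phi)^2=|\nabla\phi|^2,\qquad\sum_k|\nabla(X_k\phi)|^2\geq\frac12|\nabla^2\phi|^2-C_n|\nabla\phi|^2.
\end{equation}

\subsection{Webster curvature}

The Webster scalar curvature of $e^{2f}\sigma_{sR}$ is by definition that of the contact form $e^{2f}\hat\theta$. We only need its transformation law \cite{JL1}. For smooth $\phi>0$, the form $\phi^{\frac2{n-1}}\hat\theta$ has curvature
$$\phi^{-\frac{n+1}{n-1}}\big(R_0\phi-\kappa(\Delta-\xi^2)\phi\big).$$
Here $\Delta-\xi^2$ is the sub-Laplacian, and $R_0,\kappa$ are positive constants which depend on $n$ and on the normalization. If $\phi$ is $\sss^1$-invariant, the curvature therefore has at each point the sign of
\begin{equation}\label{P}
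P\phi:=R_0\phi-\kappa\Delta\phi.
\end{equation}

\subsection{Complex hyperbolic space}

In polar coordinates $(\rho,z)$ the metric of $\ch^n$ is
$$\bar g=d\rho^2+\sinh^2\rho\;\sigma+\sinh^4\rho\;\hat\theta^2.$$
The complex structure $J$ acts on $\hh$ as in $\mathbb C^n$, and it maps $\partial_\rho$ to $\xi/(\sinh\rho\cosh\rho)$. We replace $\rho$ by $r=\log\coth(\rho/2)\in(0,\infty)$, so that $r\to0$ at infinity. Then $\sinh r=1/\sinh\rho$ and $\partial_\rho=-\sinh r\,\partial_r$, hence
\begin{equation}\label{metric}
\bar g=\frac{dr^2+\sigma}{\sinh^2r}+\frac{\hat\theta^2}{\sinh^4r}.
\end{equation}
The volume element is $\frac{\Omega(r)}{\sinh r}\,dr\,d\sigma$, where $\Omega(r)=\cosh r/\sinh^{2n}r$. We put
$$K=-\frac{\Omega'}{\Omega}=2n\coth r-\tanh r>0,\qquad\text{so that}\qquad K'=-\frac{2n}{\sinh^2r}-\frac1{\cosh^2r}<0.$$
The function $rK(r)$ is even and analytic. Thus, for a smooth function $\ell$ on $[0,\infty)$,
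\begin{equation}\label{ell}
K(r)=\frac{2n}r+r\,\ell(r^2).
\end{equation}

\subsection{Classical estimates}\label{classical}

Let $B_R\subset\mathbb R^d$ be a ball of radius $R$ and $Q_R=B_R\times(-R^2,0]$. H\"older norms in space-time refer to the parabolic distance. All functions below are smooth and bounded. The constant $C$, and the exponent $\alpha\in(0,1)$ in (A) and (B), depend only on $d$ and $\Gamma$.

\begin{itemize}
\item[(A)] \emph{De Giorgi--Nash gradient estimate} \cite[Theorem 13.1]{GT}. Let $\partial_i\big(A^i(x,Dy)\big)=h$ in $B_1$, with $|y|+|Dy|+|h|\leq\Gamma$. Suppose that $D_pA\geq\Gamma^{-1}I$ and $|D_pA|+|D_xA|\leq\Gamma$ for $|p|\leq\Gamma$. Then $[Dy]_{C^\alpha(B_{1/2})}\leq C$.

\item[(B)] \emph{Krylov--Safonov estimate} \cite{KS}, \cite[Chapter VII]{Li}. Let $y_\tau=A^{ij}\partial_i\partial_jy+E^i\partial_iy+h$ in $Q_R$, with $\Gamma^{-1}I\leq A\leq\Gamma I$ and $R|E|\leq\Gamma$. Then
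$$[y]_{C^\alpha(Q_{R/2})}\leq CR^{-\alpha}\big(\sup|y|+R^2\sup|h|\big).$$

\item[(C)] \emph{Schauder estimates} \cite[Chapter 6]{GT}, \cite[Chapter IV]{Li}. Let $\alpha\in(0,1)$; here $C$ also depends on $\alpha$. Let $A^{ij}\partial_i\partial_jy+E^i\partial_iy=h$ in $B_1$, where $A\geq\Gamma^{-1}I$ and the $C^\alpha$ norms of $A$ and $E$ are at most $\Gamma$. Then the $C^\alpha(B_{1/2})$ norms of $y$, $Dy$ and $D^2y$ are at most $C(\sup|y|+\|h\|_{C^\alpha})$. For the equation $y_\tau=A^{ij}\partial_i\partial_jy+E^i\partial_iy+h$ in $Q_1$ the same holds on $Q_{1/2}$, and $y_\tau$ obeys the same bound.
\end{itemize}

We apply these estimates on the sphere by means of a fixed finite atlas. We also use short time existence and uniqueness for smooth parabolic equations on a closed manifold, and for \eqref{imcf} with mean convex initial datum \cite[Chapter 2]{Ge2}.

\section{Geometry of star-shaped hypersurfaces}\label{geom}

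A star-shaped hypersurface is a graph $\{r=w(z)\}$ of a smooth positive function $w$ on $\sss^{2n-1}$. It is $\sss^1$-invariant if $\xi w=0$, and mean convex if $H>0$. Its induced metric $g$ and its contact form $\theta=\bar g(J\nu,\cdot)$ are regarded as tensors on the sphere through the map $z\mapsto(w(z),z)$. We write
$$v=\sqrt{1+|\nabla w|^2},\qquad a^{ij}=\sigma^{ij}-\frac{w^iw^j}{v^2},$$
so that $v^{-2}\sigma^{ij}\leq a^{ij}\leq\sigma^{ij}$ and $\dive(\nabla w/v)=a^{ij}w_{ij}/v$.

\begin{Lemma}\label{graph}
For an $\sss^1$-invariant graph we have
\begin{gather}
\nu=\frac{\sinh w}{v}(\nabla w-\partial_r),\qquad H=\frac{\sinh w}{v}\big(a^{ij}w_{ij}+K(w)\big),\label{H}\\
g=\frac{dw^2+\sigma}{\sinh^2w}+\frac{\hat\theta^2}{\sinh^4w},\qquad
\theta=\frac1v\left(\frac{\cosh w}{\sinh^2w}\,\hat\theta+\frac{\sigma(J\nabla w,\cdot)}{\sinh w}\right).\label{gtheta}
\end{gather}
\end{Lemma}

\proof Since $\nabla w\in\hh$, the $\bar g$-gradient of $w(z)-r$ is $\sinh^2r\,(\nabla w-\partial_r)$. Hence $\frac{\sinh r}v(\nabla w-\partial_r)$ is the outer unit normal of the level sets of this function. Their mean curvature is the divergence of this field, namely
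$$\frac{\sinh r}{\Omega}\left(\Omega\,\dive\frac{\nabla w}v-\frac{\Omega'}v\right).$$
This proves \eqref{H}. The formulas \eqref{gtheta} follow from \eqref{metric} and from $vJ\nu=\frac{\sinh^2w}{\cosh w}\,\xi+\sinh w\,J\nabla w$.
\cvd

A moving invariant graph has normal speed $\bar g(w_t\partial_r,\nu)=-w_t/(v\sinh w)$. This equals $1/H$ exactly when
\begin{equation}\label{scalar}
a^{ij}w_{ij}+K(w)=\frac{v^2}\psi,\qquad\text{where }\ \psi:=-w_t>0.
\end{equation}
We regard \eqref{scalar} as an equation for arbitrary positive functions on the round sphere. It is parabolic where its left side is positive, and it is invariant under the full group $O(2n)$.

Let $w$ be its maximal smooth solution with initial datum given by $\mm_0$, defined for $0\leq t<T\leq\infty$. By uniqueness $w$ remains $\sss^1$-invariant. Its graphs thus have normal speed $1/H$, and after a tangential reparametrization they are the solution $\mm_t$ of \eqref{imcf}. They are star-shaped, invariant and mean convex, so parts (1) and (2) of Theorem \ref{main} both reduce to $T=\infty$. The first variation formula gives $|\mm_t|=e^t|\mm_0|$.

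\section{First order estimates}\label{first}

\begin{Notation}\label{not}
Fix $\eps\in(0,1]$; the choice $\eps=1$ is enough until Section \ref{curv}. Put
$$s=\eps e^{-\frac tn},\qquad u=\frac w{\sqrt s},\qquad\chi=\frac\psi{\sqrt s}.$$
Choose $M\geq1$ such that at $t=0$ the functions $u$, $u^{-1}$, $\chi$, $\chi^{-1}$, $|\nabla u|$ and $|\nabla^2u|$ are at most $M$. In this section and in the next one, $c$ and $C$ are positive constants depending only on $n$ and $M$, and in particular not on $\eps$.
\end{Notation}

\begin{Proposition}\label{C1}
On $[0,T)$ we have $\ c\leq u\leq C$, $\ c\leq\chi\leq C$ and $|\nabla u|\leq C$.
\end{Proposition}

\proof Since $w$ decreases in time, $0<w\leq M$. On $(0,M]$ the functions $r^{2n}\Omega(r)$ and $-r^2K'(r)$ lie between two positive constants. In particular $s^n\Omega(w)$ is comparable to $u^{-2n}$. Moreover
$$\partial_t\log\big(s^n\Omega(w)\big)=K(w)\psi-1.$$
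At a spatial maximum of $\Omega(w)$ the function $w$ has a minimum, so \eqref{scalar} gives $K(w)\psi\leq1$. At a spatial minimum the inequality is reversed. Hence $s^n\Omega(w)$ stays between its initial extrema, and $c\leq u\leq C$.

Equation \eqref{scalar} is invariant under time translations and rotations. Differentiating it, we find that $h=\psi$ and $h=X_kw$ solve the same linear equation
\begin{equation}\label{lin}
\frac{v^2}{\psi^2}\,h_t=a^{ij}h_{ij}+b^lh_l+K'(w)\,h,\qquad b^l=\frac{\partial a^{ij}}{\partial w_l}w_{ij}-\frac{2w^l}\psi.
\end{equation}
As $K'<0$, the maximum principle gives $\psi\leq M$. The solutions $M^2\psi\pm X_kw$ of \eqref{lin} are nonnegative at $t=0$, so they remain nonnegative. By \eqref{killing},
\begin{equation}\label{grad}
|\nabla w|\leq C\psi,
\end{equation}
and in particular $1\leq v\leq C$. Finally, \eqref{lin} with $h=\psi$ reads
$$\chi_t=\frac{\psi^2}{v^2}\big(a^{ij}\chi_{ij}+b^l\chi_l\big)+\chi\left(\frac1{2n}-\frac{s|K'(w)|}{v^2}\,\chi^2\right).$$
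The factor $s|K'(w)|/v^2$ is comparable to $s/w^2=u^{-2}$, so it lies between two positive constants. The maximum principle gives $c\leq\chi\leq C$, and \eqref{grad} gives $|\nabla u|\leq C\chi\leq C$.
\cvd

Since $H=v\,\frac{\sinh w}w\,\frac u\chi$, it follows that
\begin{equation}\label{Hbound}
c\leq H\leq C.
\end{equation}

\section{A change of the time variable}\label{time}

From now on we use the time
$$\tau=n(\eps-s)\in[0,\tau_*),\qquad\tau_*=n\eps\big(1-e^{-\frac Tn}\big)\leq n\eps.$$
We have $\partial_t=s\,\partial_\tau$ and $ds/d\tau=-1/n$. Differentiating $w=\sqrt s\,u$ in $t$ gives
\begin{equation}\label{chi}
\chi=\frac u{2n}-su_\tau.
\end{equation}
Note that $v^2=1+s|\nabla u|^2$ and $a^{ij}=\sigma^{ij}-su^iu^j/v^2$ are smooth functions of $(s,\nabla u)$ up to $s=0$. The next lemma says that the whole equation is regular at $s=0$.

\begin{Lemma}
The function $u$ satisfies
\begin{equation}\label{new}
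a^{ij}u_{ij}=G(s,u,\nabla u,u_\tau),\qquad G(s,y,p,q):=\frac{2nq/y+|p|^2}{y/(2n)-sq}-y\,\ell(sy^2).
\end{equation}
\end{Lemma}

\proof Divide \eqref{scalar} by $\sqrt s$ and use \eqref{ell}. The result is
$$a^{ij}u_{ij}=\frac1s\left(\frac1\chi-\frac{2n}u\right)+\frac{|\nabla u|^2}\chi-u\,\ell(su^2).$$
By \eqref{chi} the first term on the right equals $2nu_\tau/(u\chi)$.
\cvd

Along the solution the denominator in $G$ is $\chi$, which lies in $[c,C]$. So \eqref{new} and Proposition \ref{C1} give
\begin{equation}\label{utau}
|u_\tau|\leq C\big(1+|\nabla^2u|\big).
\end{equation}
For the same reason the partial derivatives of $G$, evaluated along the solution, satisfy
\begin{equation}\label{Gder}
G_q=\frac{v^2}{\chi^2}\in[c,C],\quad|G_p|\leq C,\quad|G_y|\leq C(1+|u_\tau|),\quad|G_s|\leq C(1+u_\tau^2).
\end{equation}
The derivatives of $a^{ij}$ with respect to $s$ and $p=\nabla u$ are bounded. Thus the operator
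$$\LL h=G_q\,h_\tau-a^{ij}h_{ij}-\left(\frac{\partial a^{ij}}{\partial p_l}u_{ij}-G_{p_l}\right)h_l$$
is uniformly parabolic, and its first order coefficients are at most $C(1+|\nabla^2u|)$.

\begin{Proposition}\label{speed}
On $[0,\tau_*)$ we have $|u_\tau|\leq C$.
\end{Proposition}

\proof Differentiating \eqref{new} along $X_k$ and in $\tau$ we obtain
$$\LL(X_ku)=-G_y\,X_ku,\qquad\LL u_\tau=-G_y\,u_\tau+\frac1n\left(G_s-\frac{\partial a^{ij}}{\partial s}u_{ij}\right).$$
By \eqref{utau} and \eqref{Gder},
\begin{equation}\label{Lutau}
|\LL(X_ku)|\leq C\big(1+|\nabla^2u|\big),\qquad|\LL u_\tau|\leq C\big(1+|\nabla^2u|^2\big).
\end{equation}
Since $\LL(h^2)=2h\LL h-2a^{ij}h_ih_j$, the first of these bounds, \eqref{killing} and Young's inequality give
$$\LL|\nabla u|^2\leq-c|\nabla^2u|^2+C.$$
Therefore, for a large constant $C_1=C_1(n,M)$, both functions $Z=\pm u_\tau+C_1|\nabla u|^2$ satisfy $\LL Z\leq C$. At a spatial maximum of $Z$ this implies $Z_\tau\leq C$. At $\tau=0$ we have $Z\leq C$ by \eqref{utau}, and the time interval has length at most $n$. Hence $Z\leq C$ throughout.
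\cvd

\section{Higher order estimates}\label{higher}

\begin{Proposition}\label{smooth}
The function $u$ extends smoothly to $\sss^{2n-1}\times[0,\tau_*]$.
\end{Proposition}

\proof Fix $\delta>0$, small compared with the charts of the atlas, such that $2\delta^2<\tau_*$. All derivatives of $u$ are bounded for $\tau\leq2\delta^2$, so only interior estimates are needed. For $\tau_1\in(2\delta^2,\tau_*)$ let
$$\Lambda=1+\max_{\sss^{2n-1}\times[0,\tau_1]}|\nabla^2u|.$$
In this proof the constants may depend on $\mm_0$, $\eps$ and $\delta$, but not on $\tau_1$. We let $\alpha$ be the smaller of the two exponents that (A) and (B) provide below.

\medskip
\noindent\emph{Step 1: the Hessian is bounded.} At each fixed time, \eqref{new} can be written as
$$\dive\frac{\nabla u}{\sqrt{1+s|\nabla u|^2}}=\frac Gv.$$
The right side is bounded by Propositions \ref{C1} and \ref{speed}. The structure conditions of (A) hold uniformly in $s\in[0,1]$. Hence $\nabla u$, and with it $a^{ij}$, is bounded in $C^\alpha(\sss^{2n-1})$ uniformly in time.

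Next we apply (B) to $u_\tau$, on backward cylinders of radius $R=\delta/\Lambda$ whose top lies at a time in $[\delta^2,\tau_1]$. The first order coefficients of $\LL$ are at most $C\Lambda$, and $|\LL u_\tau|\leq C\Lambda^2$ by \eqref{Lutau}. Since $|u_\tau|\leq C$, the H\"older seminorm of $u_\tau$ on the cylinders of radius $R/2$ is at most $CR^{-\alpha}$. For pairs of points at distance $R/2$ or more, the same bound on the H\"older quotient follows from $|u_\tau|\leq C$ alone. So
\begin{equation}\label{holder}
\|u_\tau\|_{C^\alpha(\sss^{2n-1}\times[0,\tau_1])}\leq C\Lambda^\alpha.
\end{equation}

At each time $\tau\leq\tau_1$ the right side of \eqref{new} therefore has $C^\alpha$ norm at most $C\Lambda^\alpha$. The elliptic estimate (C) gives
\begin{equation}\label{C2a}
\|u(\cdot,\tau)\|_{C^{2,\alpha}(\sss^{2n-1})}\leq C\Lambda^\alpha.
\end{equation}
In particular $\Lambda\leq1+C\Lambda^\alpha$. As $\alpha<1$, this bounds $\Lambda$ independently of $\tau_1$.

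\medskip
\noindent\emph{Step 2: all derivatives are bounded.} Now \eqref{holder} and \eqref{C2a} are uniform bounds on $[0,\tau_*)$. Interpolating between \eqref{C2a} and $|u(\cdot,\tau)-u(\cdot,\tau')|\leq C|\tau-\tau'|$ gives
$$\|u(\cdot,\tau)-u(\cdot,\tau')\|_{C^2}\leq C|\tau-\tau'|^{\frac\alpha{2+\alpha}}.$$
Put $\gamma=2\alpha/3$, and call a function $h$ \emph{controlled} if $h$, $\nabla h$, $\nabla^2h$ and $h_\tau$ have finite $C^\gamma$ norm on $\sss^{2n-1}\times[0,\tau_*)$. We have shown that $u$ is controlled. The arguments of $G$ stay in a compact set on which $G$ is smooth, so the coefficients of $\LL$ are in $C^\gamma$.

Let $D$ be a product of $m\geq1$ operators chosen among $\partial_\tau,X_1,\dots,X_N$. Assume that $D'u$ is controlled for every shorter product $D'$. Then $Du$ is in $C^\gamma$. Applying $D$ to \eqref{new} shows that $\LL(Du)$ is a smooth function of $z$, of $s$, and of the functions $D'u$, $\nabla D'u$, $\nabla^2D'u$, $\partial_\tau D'u$. So $\LL(Du)$ is in $C^\gamma$, and the parabolic estimate (C) shows that $Du$ is controlled. The $X_k$ span every tangent space, so by induction all derivatives of $u$ are bounded on $[0,\tau_*)$. This proves the proposition.
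\cvd

\begin{Corollary}\label{global}
We have $T=\infty$, that is $\tau_*=n\eps$. Hence parts (1) and (2) of Theorem \ref{main} hold.
\end{Corollary}

\proof If $T<\infty$, then $s>0$ at $\tau_*$, and $w=\sqrt s\,u$ extends smoothly to $t=T$. The graph of $w(\cdot,T)>0$ is mean convex by \eqref{Hbound}. Short time existence continues the solution beyond $T$, which contradicts maximality.
\cvd

\section{Convergence of the rescaled metric and contact form}\label{conv}

By Proposition \ref{smooth} and Corollary \ref{global}, $u$ is a smooth positive function of $(z,s)\in\sss^{2n-1}\times[0,\eps]$. Let $u_\infty$ be its value at $s=0$, which is smooth, positive and $\sss^1$-invariant. The following statement is part (3) of Theorem \ref{main}.

\begin{Theorem}\label{limit}
Let $\lambda=\eps^{-1}|\mm_0|^{-\frac1n}$ and $e^{2f}=\lambda u_\infty^{-2}$. As $t\to\infty$, the metric $|\mm_t|^{-\frac1n}g_t$ converges to $e^{2f}\sigma_{sR}$ and the form $|\mm_t|^{-\frac1n}\theta_t$ converges smoothly to $e^{2f}\hat\theta$.
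\end{Theorem}

\proof We have $|\mm_t|^{-\frac1n}=\lambda s$. Since $w^2=su^2$, the functions $\cosh w$ and $U:=\sinh w/\sqrt s=u\,\frac{\sinh w}w$ are smooth up to $s=0$, and so is $v$. At $s=0$ we have $U=u_\infty$ and $\cosh w=v=1$. By \eqref{gtheta},
$$s\,g_t=\frac{\sigma+s\,du^2}{U^2}+\frac{\hat\theta^2}{sU^4},\qquad
s\,\theta_t=\frac{\cosh w}{vU^2}\,\hat\theta+\frac s{vU}\,\sigma(J\nabla u,\cdot).$$
Now let $s\to0$. The term $\hat\theta^2/(sU^4)$ vanishes on $\hh$ and tends to infinity on every vector outside $\hh$. The remaining terms of $s\,g_t$ converge smoothly to $u_\infty^{-2}\sigma$, and $s\,\theta_t$ converges smoothly to $u_\infty^{-2}\hat\theta$.
\cvd

\section{The curvature of the limit metric}\label{curv}

We now let the parameter $\eps$ vary. It turns out that every invariant conformal factor is, up to scale, uniformly close to the limit of some flow.

\begin{Proposition}\label{dense}
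Let $u_0$ be a smooth positive $\sss^1$-invariant function on $\sss^{2n-1}$. For all small $\eps$ the graph of $\sqrt\eps\,u_0$ is mean convex, and the flow starting from it satisfies $|u_\infty-u_0|\leq C\eps$, with $C$ independent of $\eps$.
\end{Proposition}

\proof For $w=\sqrt\eps\,u_0$, formula \eqref{ell} gives
$$\sqrt\eps\,\big(a^{ij}w_{ij}+K(w)\big)=\frac{2n}{u_0}+O(\eps).$$
So the graph is mean convex for small $\eps$ by \eqref{H}, and $\chi(\cdot,0)=u_0/(2n)+O(\eps)$ by \eqref{scalar}. Since $u(\cdot,0)=u_0$, the number $M$ in Notation \ref{not} can be chosen independent of $\eps$. It remains to integrate the bound of Proposition \ref{speed} over $0\leq\tau\leq n\eps$.
\cvd

The last proposition proves part (4) and completes the proof of Theorem \ref{main}.

\begin{Proposition}
There are initial data $\mm_0$ for which the Webster scalar curvature of $e^{2f}\hat\theta$ takes both signs.
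\end{Proposition}

\proof Let $P$ be the operator \eqref{P}, and consider the invariant function $\phi_0=2\kappa/R_0+|z_1|^2$. On the sphere $\Delta|z_1|^2=4-4n|z_1|^2$. Hence $P\phi_0=-2\kappa<0$ on the set $\{z_1=0\}$, which is not empty because $n\geq2$. Fix a smooth function $\eta\geq0$, not identically zero, supported where $P\phi_0<0$.

Apply Proposition \ref{dense} to $u_0=\phi_0^{-\frac1{n-1}}$, and put $\phi=u_\infty^{1-n}$. By Theorem \ref{limit}, $e^{2f}\hat\theta$ is a positive constant multiple of $\phi^{\frac2{n-1}}\hat\theta$, so its curvature has the sign of $P\phi$. As $\eps\to0$ we have $\phi\to\phi_0$ uniformly, and therefore
$$\int\eta\,P\phi\,d\sigma=\int\phi\,P\eta\,d\sigma\ \longrightarrow\ \int\phi_0\,P\eta\,d\sigma=\int\eta\,P\phi_0\,d\sigma<0.$$
Thus for every small $\eps$ the function $P\phi$ is negative somewhere. It is also positive somewhere, because $\int P\phi\,d\sigma=R_0\int\phi\,d\sigma>0$.
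\cvd

\begin{thebibliography}{Ge99}

\bibitem[An]{An}
\textsc{B. Andrews,} \emph{Fully nonlinear parabolic equations in two space variables}, arXiv:math/0402235.

\bibitem[Di]{Di}
\textsc{Q. Ding,} \emph{The inverse mean curvature flow in rotationally symmetric spaces}, Chin. Ann. Math. Ser. B \textbf{32} (2011), 27--44.

\bibitem[Ge1]{Ge1}
\textsc{C. Gerhardt,} \emph{Flow of nonconvex hypersurfaces into spheres}, J. Differential Geom. \textbf{32} (1990), 299--314.

\bibitem[Ge2]{Ge2}
\textsc{C. Gerhardt,} \emph{Curvature problems}, Series in Geometry and Topology 39, International Press, 2006.

\bibitem[Ge3]{Ge3}
\textsc{C. Gerhardt,} \emph{Inverse curvature flows in hyperbolic space}, J. Differential Geom. \textbf{89} (2011), 487--527.

\bibitem[GT]{GT}
\textsc{D. Gilbarg, N. S. Trudinger,} \emph{Elliptic partial differential equations of second order}, 2nd edition, Springer, 1983.

\bibitem[HI]{HI}
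\textsc{G. Huisken, T. Ilmanen,} \emph{Higher regularity of the inverse mean curvature flow}, J. Differential Geom. \textbf{80} (2008), 433--451.

\bibitem[HW]{HW}
\textsc{P.-K. Hung, M.-T. Wang,} \emph{Inverse mean curvature flows in the hyperbolic 3-space revisited}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 119--126.

\bibitem[JL1]{JL1}
\textsc{D. Jerison, J. M. Lee,} \emph{The Yamabe problem on CR manifolds}, J. Differential Geom. \textbf{25} (1987), 167--197.

\bibitem[JL2]{JL2}
\textsc{D. Jerison, J. M. Lee,} \emph{Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem}, J. Amer. Math. Soc. \textbf{1} (1988), 1--13.

\bibitem[KS]{KS}
\textsc{N. V. Krylov, M. V. Safonov,} \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR Izv. \textbf{16} (1981), 151--164.

\bibitem[Li]{Li}
\textsc{G. M. Lieberman,} \emph{Second order parabolic differential equations}, World Scientific, 1996.

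\bibitem[Ne]{Ne}
\textsc{A. Neves,} \emph{Insufficient convergence of inverse mean curvature flow on asymptotically hyperbolic manifolds}, J. Differential Geom. \textbf{84} (2010), 191--229.

\bibitem[Pi1]{Pi1}
\textsc{G. Pipoli,} \emph{Inverse mean curvature flow in complex hyperbolic space}, arXiv:1610.01886.

\bibitem[Pi2]{Pi2}
\textsc{G. Pipoli,} \emph{Inverse mean curvature flow in quaternionic hyperbolic space}, arXiv:1704.05227.

\bibitem[Pi3]{Pi3}
\textsc{G. Pipoli,} \emph{Nonhomogeneous expanding flows in hyperbolic spaces}, arXiv:2010.03308.

\bibitem[Ur]{Ur}
\textsc{J. I. E. Urbas,} \emph{On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures}, Math. Z. \textbf{205} (1990), 355--372.

\bibitem[WY]{WY}
\textsc{M.-T. Wang, S.-T. Yau,} \emph{A generalization of Liu--Yau's quasi-local mass}, Comm. Anal. Geom. \textbf{15} (2007), 249--282.

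\end{thebibliography}

\end{document}
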